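\documentclass[10pt,aps,prd,twocolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=magenta,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\sgra}{Sgr~A$^{*}$}
\newcommand{\Rsh}{R_{\rm sh}}
\newcommand{\fsp}{f_{\rm SP}}

\begin{document}

\title{\bf Cornering braneworld wormholes with the shadow of Sgr A*}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow of \sgra{} has been reported to favour a particular wormhole on the brane over a Schwarzschild black hole. We replace this one-parameter fit by sharp inequalities for whole classes of wormholes. Let $M$ be the Keplerian mass and $\gamma M$ the ADM mass. The shadow radius of every static and spherical wormhole on a vacuum brane is smaller than $3\sqrt{3}(2\gamma-1)M$, whatever the bulk Weyl stress. If the dark radiation density is nowhere positive, then $\gamma>2$. This holds with rotation and without spatial symmetry, provided there is no ergoregion. Spherical wormholes of this class have a shadow radius larger than $27M/4$, and their bound orbits precess by at least $3/2$ times the leading general relativistic amount. Both predictions are in conflict with the observations of \sgra. For the wormhole studied earlier, the reported preference disappears once the mass is identified correctly.
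\end{abstract}
\maketitle

\section{Introduction}

The compact object at the centre of our galaxy offers two complementary tests of strong gravity --- (a) the size of its shadow, measured by the Event Horizon Telescope \cite{EHT1,EHT6}, and (b) the orbits of the surrounding stars, which give its mass and a relativistic periapsis advance \cite{GRAVITY}. Both agree with a black hole in general relativity. It is then natural to ask which other objects survive these tests. Theories with an extra spatial dimension supply several candidates. In the braneworld scenario the Weyl tensor of the bulk acts as a source on the four dimensional brane \cite{SMS}, and its energy density, called dark radiation, can have either sign. It can give a black hole a negative tidal charge \cite{DMPR}, and it can hold a wormhole open without exotic matter on the brane \cite{CFM,DKMV,BK}.

Banerjee, Chakraborty and SenGupta \cite{BCS} compared two braneworld geometries with the image of \sgra, following their study of M87* \cite{BCS87}. One was the rotating object with a tidal charge. The other was a static wormhole with one parameter $p$ \cite{CFM,DKMV,KLS}. They concluded that the central values of the data favour a non-zero hair in both cases. Other comparisons of wormholes with \sgra{} also proceed one metric at a time \cite{Jusufi,Vagnozzi,Alencar}. This is a serious limitation on the brane, where the field equations leave a free function even in spherical symmetry. For black holes the model independent bound $\Rsh\leq3\sqrt3M$ on the shadow radius is available \cite{LuLyu,YangLu}, and related bounds on photon orbits have been studied on the brane \cite{Chakraborty}. However, that shadow bound rests on the null energy condition, which the effective source of a wormhole violates \cite{MT}.

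In this work we obtain model independent bounds for wormholes. With $M$ the Keplerian mass and $m=\gamma M$ the ADM mass, the results are as follows.
\begin{itemize}
\item[(i)] A static and spherical wormhole with Ricci scalar $R\geq0$ obeys $\Rsh<3\sqrt3\,(2m-M)$. No other condition on the source is needed. On a vacuum brane the constant is optimal for each $\gamma>1/2$.
\item[(ii)] A stationary wormhole on a vacuum brane, with no ergoregion and with non-positive dark radiation, obeys $\gamma\geq2/(1-N_*)>2$, where $N_*$ is the infimum of the redshift factor. No spatial symmetry is needed. Among wormholes with two asymptotically flat ends, equality singles out the metric used in \cite{BCS}.
\item[(iii)] If the wormhole in (ii) is static and spherical, then $\Rsh>27M/4$, and a bound orbit with specific angular momentum $L$ advances by more than $9\pi M^2/L^2$ per period. Both constants are optimal.
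\end{itemize}
The class in (ii) and (iii) contains the smooth wormholes of \cite{BCS}, and its sign of the dark radiation is that of a negative tidal charge. We will find that the data disfavour it. To our knowledge these inequalities are new. The variable behind (i) comes from work on the Buchdahl limit \cite{Bondi,Andreasson,KS}. The proof of (ii) applies the positive mass theorem to a conformally rescaled metric, in the manner of \cite{BM,Bray}.

The paper is arranged as follows. Section~\ref{sec:setup} defines the wormholes and revisits the example of \cite{BCS}. Section~\ref{sec:upper} proves (i), and Section~\ref{sec:negative} proves (ii) and (iii). The comparison with \sgra{} is made in Section~\ref{sec:obs}, and Section~\ref{sec:conc} concludes. We set $G=c=1$ and use the signature $(-,+,+,+)$.

\section{Wormhole on the brane and its two masses}\label{sec:setup}

In this section we collect the field equations and the assumptions. On a vacuum brane one has $G_{\mu\nu}+E_{\mu\nu}=0$, where the projected bulk Weyl tensor $E_{\mu\nu}$ is traceless \cite{SMS}. Hence $R=0$. The dark radiation density seen by a stationary observer with four-velocity $u^\mu$ is
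\begin{equation}
U=\frac{1}{8\pi}G_{\mu\nu}u^\mu u^\nu .
\end{equation}
For example, the static metric with $-g_{tt}=1/g_{rr}=1-2M/r+qM^2/r^2$ has $8\pi U=qM^2/r^4$. The two-brane model with traceless matter, used in \cite{KLS,BCS}, also gives $R=0$. There $U$ stands for the total effective density. Our arguments involve only the brane metric, so they apply to both models and to any bulk.

We write a stationary metric on $\mathbb{R}\times\Sigma$ as
\begin{equation}\label{stat}
ds^2=-N^2(dt+A_i\,dx^i)^2+h_{ij}\,dx^idx^j .
\end{equation}
By a \emph{wormhole} we mean that $\Sigma$ is connected and orientable, with at least two ends and no boundary, that $h$ is smooth and complete, and that
\begin{equation}
N_*\equiv\inf_\Sigma N>0 .
\end{equation}
Thus there is no horizon and no ergoregion, and the redshift is bounded. On our side we assume, with $\rho$ the Cartesian radius,
\begin{align}\label{asym}
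N&=1-\frac{M}{\rho}+O(\rho^{-2}),\qquad A_i=O(\rho^{-2}),\nonumber\\
h_{ij}&=\Big(1+\frac{2m}{\rho}\Big)\delta_{ij}+O(\rho^{-2}),
\end{align}
where each derivative improves the error terms by one power of $\rho$, and $M>0$. No asymptotic condition is imposed on the other side unless stated. Stellar orbits measure $M$. The ADM mass $m$ need not equal $M$, because the Weyl stress can decay as slowly as $\rho^{-3}$. The ratio $\gamma=m/M$ is the usual post-Newtonian parameter.

Let $F=dA$, let $\omega^2=\frac14N^2F_{ij}F^{ij}$, and let $\Delta$ and $R_h$ be the Laplacian and the scalar curvature of $h$. The standard reduction along the Killing field gives
\begin{equation}\label{reduction}
R_{\mu\nu}u^\mu u^\nu=\frac{\Delta N}{N}+\omega^2,\quad
R=R_h-\frac{2\Delta N}{N}+\omega^2 .
\end{equation}
For $R=0$ these become
\begin{equation}\label{field}
\Delta N=(8\pi U-\omega^2)N,\qquad R_h=16\pi U-3\omega^2 .
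\end{equation}

A static and spherical wormhole has the metric
\begin{equation}\label{sph}
ds^2=-N(l)^2dt^2+dl^2+r(l)^2d\Omega^2,\qquad l\in\mathbb{R},
\end{equation}
with our side at $l\to+\infty$. We use a dot for $d/d\tau$, where $d\tau=dl/r$, and define
\begin{equation}
x=\frac{\dot r}{r},\quad y=\frac{\dot N}{N},\quad n=x+\frac y2,\quad s=4\pi r^2U .
\end{equation}
At large $r$ one has $x=1-m/r+O(r^{-2})$ and $y=M/r+O(r^{-2})$. Since $r^2R_h=2(1-x^2)-4\dot x$ and $r^2\Delta N/N=\dot y+y^2+xy$, Eq.~\eqref{reduction} gives
\begin{equation}\label{ndot}
\dot n=\frac{1-n^2}{2}-\frac38y^2-\frac{r^2R}{4}.
\end{equation}
For $R=0$, Eq.~\eqref{field} reads
\begin{equation}\label{xydot}
\dot x=\frac{1-x^2}{2}-s,\qquad \dot y=-y^2-xy+2s .
\end{equation}
A light ray turns back when $b(l)\equiv r/N$ falls to its impact parameter. If no light arrives from the other side, the shadow is therefore a disc of radius
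\begin{equation}
\Rsh=\inf_l b(l).
\end{equation}

The wormhole of \cite{BCS}, with time normalized at our infinity, is
\begin{equation}\label{example}
N=\frac{p+x}{1+p},\qquad r=\frac{2m}{1-x^2},\qquad p>0 .
\end{equation}
It has $U=0$, and $x=dr/dl$ is a regular coordinate through the throat at $x=0$. Two of its properties, already present in \cite{CFM}, matter here.

First, it is a wormhole in the above sense only for $p>1$, and then $N_*=(p-1)/(p+1)$. For $p<1$ there is a curvature singularity at $x=-p$, and for $p=1$ the redshift is unbounded. One can avoid these by reflecting the geometry at the throat, but this creates a thin shell with $R<0$. The values of $p$ fitted in \cite{BCS} lie well below unity.

Second, the Keplerian mass is $M=m/(1+p)$, so that $\gamma=1+p$. The function
\begin{equation}\label{bp}
b=\frac{2M(1+p)^2}{(1-x^2)(p+x)}
\end{equation}
has its minimum at $x_p=(Q-p)/3$, where $Q=\sqrt{p^2+3}$. Hence $\Rsh=B(\gamma)M$, with
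\begin{equation}\label{B}
B(1+p)=\frac{9(1+p)^2(p+Q)}{(2p+Q)^2}.
\end{equation}
In particular $B(1)=3\sqrt3$ and $B(2)=27/4$. The function $B$ is increasing. Indeed, the $p$-derivative of Eq.~\eqref{bp} at $x_p$ has the sign of $p+2x_p-1$, and $p+2x_p=(p+2Q)/3>1$. In \cite{BCS} the mass from stellar orbits was assigned to $m$, and the shadow was found to shrink with $p$. At fixed Keplerian mass it grows. The same distinction between the two masses has been noted for the Damour--Solodukhin wormhole \cite{Alencar}.

\section{The largest shadow of a wormhole on the brane}\label{sec:upper}

In this section we consider any wormhole of the form \eqref{sph} that casts a shadow, $\Rsh>0$, and has $R\geq0$. The sign of $U$ is arbitrary. Besides the vacuum brane, this covers brane matter whose stress tensor has a non-positive trace, at densities well below the brane tension.

\subsection{Derivation of the bound}

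The idea is to compare the wormhole with the Schwarzschild black hole that has the same shadow, using $b$ instead of $r$ to match points. Put $M_0=\Rsh/(3\sqrt3)$. Since $b\geq3\sqrt3M_0$ everywhere, the equation
\begin{equation}\label{xi}
b(l)=\frac{2M_0}{\xi(1-\xi^2)},\qquad \frac1{\sqrt3}\leq\xi<1,
\end{equation}
defines a unique continuous function $\xi(l)$. Let
\begin{equation}
k=\frac{1-\xi^2}{4\xi},\qquad n_0=\xi+k\geq\frac{\sqrt3}{2}.
\end{equation}
Here $n_0$ is the value of $n$ in the comparison black hole. We have
\begin{equation}
\frac{dn_0}{d\xi}=\frac{3\xi^2-1}{4\xi^2},\qquad
\frac{d\ln b}{d\xi}=\frac{3\xi^2-1}{\xi(1-\xi^2)},
\end{equation}
so that $dn_0/d\ln b=k$. This derivative is continuous up to $\xi=1/\sqrt3$. Thus $n_0$ is a $C^1$ function of $l$, with
\begin{equation}
\dot n_0=k(x-y)=k\Big(n-\frac32y\Big).
\end{equation}

Now set $e=n-n_0$. Subtracting the last equation from Eq.~\eqref{ndot} and completing the square in $y$, we obtain
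\begin{equation}
\dot e=\frac{1+4k^2-(n+k)^2}{2}-\frac38(y-2k)^2-\frac{r^2R}{4}.
\end{equation}
Since $n+k=e+\xi+2k$, $(\xi+2k)^2=1+4k^2$ and $2(\xi+2k)=\xi+1/\xi$, this is
\begin{equation}\label{edot}
\dot e=-ae-\frac38(y-2k)^2-\frac{r^2R}{4},
\end{equation}
where $a=\frac12(e+\xi+1/\xi)$. For $R\geq0$ it follows that $e\exp\int a\,d\tau$ is non-increasing.

Suppose that $e(l_0)\geq0$ at some point. Then $e\geq0$, and so $n\geq\sqrt3/2$, for all $l\leq l_0$. On that half-line
\begin{equation}
\frac{d}{dl}\big(r\sqrt N\big)=\sqrt N\,n\geq\frac{\sqrt{3N_*}}{2}.
\end{equation}
The positive function $r\sqrt N$ would then vanish at a finite $l$, which is impossible. Therefore $e<0$ everywhere.

Dividing Eq.~\eqref{edot} by $e$ now gives $d\ln(-re)/d\tau\geq x-a$. At large $r$, Eq.~\eqref{xi} yields $\xi=1-M_0/r+O(r^{-2})$, and hence
\begin{equation}
e=-\frac{2m-M-M_0}{2r}+O(r^{-2}).
\end{equation}
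Thus $x-a=O(1/r)$, which is integrable in $\tau$ at our end. The limit of $-re$ is consequently strictly positive, that is, $M_0<2m-M$. We have shown that
\begin{equation}\label{upper}
\Rsh<3\sqrt3\,(2m-M)=3\sqrt3\,(2\gamma-1)M .
\end{equation}
The absence of a horizon is essential. A static black hole with negative tidal charge has $R=0$ and $\gamma=1$, yet its shadow radius exceeds $3\sqrt3M$.

\subsection{The bound cannot be improved}\label{sec:sharp}

Fix any $p>0$ and keep the geometry \eqref{example} only outside its photon sphere, $x\geq x_p$. Join two copies of this exterior by the core
\begin{equation}\label{core}
r=r_0\cosh\frac{\tau}{\sqrt3},\qquad N=\frac{r}{B(1+p)M},\qquad|\tau|\leq\tau_1 .
\end{equation}
In the core $x=y=\tanh(\tau/\sqrt3)/\sqrt3$. Then $n=3x/2$ and $\dot n=(1-3x^2)/2$, so Eq.~\eqref{ndot} gives $R=0$. Equation~\eqref{xydot} gives $s=\frac16+\frac12x^2>0$. The exterior has $x=y=x_p<1/\sqrt3$ at its photon sphere, so we can choose $\tau_1$ and $r_0$ to make $r$, $N$, $x$ and $y$ continuous. There is no shell at the joins, only a finite jump in $U$.

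This wormhole has $U\geq0$, $\gamma=1+p$ and $\Rsh=B(1+p)M$. The two sides of Eq.~\eqref{upper} are in the ratio
\begin{equation}
\frac{B(1+p)}{3\sqrt3\,(1+2p)},
\end{equation}
which tends to one as $p\to0$. To make the metric smooth, mollify the odd function $y(\tau)$ near the joins, solve Eq.~\eqref{ndot} with $R=0$ and $n(0)=0$, and recover $r$ and $N$ by quadrature. By continuous dependence, the changes in $\Rsh$, $m$ and $M$ can be made arbitrarily small.

The same ratio can be approached at any $\gamma>1/2$. Beyond a large radius $r_1$ on our side, multiply $y(\tau)$ by a smooth function that passes from $1$ to a constant $\kappa>0$ within one unit of $\tau$. Solve again for $n$, $r$ and $N$, and renormalize $t$. The function $\nu=r\sqrt N(1-n^2)$ tends to $2m-M$, and Eq.~\eqref{ndot} with $R=0$ gives
\begin{equation}
\dot\nu=\frac34\,r\sqrt N\,n\,y^2 .
\end{equation}
Since $y=O(1/r)$, both $2m-M$ and $\Rsh$ change only by $O(1/r_1)$. On the other hand, $M=\lim ry$ is multiplied by $\kappa+O(1/r_1)$. As $r_1\to\infty$ the ratio $\Rsh/(2m-M)$ is thus unaffected, while $2\gamma-1$ is divided by $\kappa$. By continuity in $\kappa$, any prescribed $\gamma>1/2$ is reached.

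\section{Wormhole with non-positive dark radiation}\label{sec:negative}

The core \eqref{core} carries positive dark radiation. In this section we show that a wormhole without any, namely one with
\begin{equation}
R=0,\qquad U\leq0,
\end{equation}
differs from a black hole by a finite amount, even in the weak field.

\subsection{The mass ratio, with rotation and without symmetry}\label{sec:mass}

We use the positive mass theorem \cite{SY} in the form given in \cite[Theorem 1.2]{LUY}. It states that if a complete three-manifold has non-negative scalar curvature and an asymptotically Schwarzschild end, then the mass of that end is non-negative. The other ends are arbitrary.

For a constant $0\leq c<N_*$, consider the metric
\begin{equation}
h_c=w^4h,\qquad w=\frac{N-c}{1-c}.
\end{equation}
Note that $N_*<1$, because $M>0$. The factor $w$ is bounded away from zero, so $h_c$ is complete. Its scalar curvature is $R_c=w^{-5}(R_hw-8\Delta w)$, and Eq.~\eqref{field} gives
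\begin{equation}\label{Rc}
(1-c)w^5R_c=-16\pi U(3N+c)+\omega^2(5N+3c).
\end{equation}
Both terms on the right are non-negative. In particular, rotation contributes with the favourable sign. By Eq.~\eqref{asym}, $h_c$ is asymptotically Schwarzschild with mass $m-2M/(1-c)$, which must therefore be non-negative. Letting $c\to N_*$, we arrive at
\begin{equation}\label{gamma}
\gamma\geq\frac{2}{1-N_*}>2 .
\end{equation}
The wormholes \eqref{example} with $p>1$ saturate the first inequality.

They are the only ones to do so when $\Sigma$ has exactly two ends, both asymptotically flat, with $N$ tending to a constant in each. To see this, we use the following result of Bray \cite[Theorem 8]{Bray}. On a complete three-manifold with non-negative scalar curvature and several asymptotically flat ends, let $\zeta=1-C/\rho+\dots$ be the harmonic function that tends to $1$ in a chosen end and to $0$ in the others. Then the mass of that end is at least $2C$. Equality holds only if the metric is scalar flat and conformal to $\mathbb{R}^3$ minus finitely many points.

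Apply this to $h_0=N^4h$, whose mass is $m-2M$. Since $\Delta N\leq0$, the minimum principle shows that $N_*$ is the limit of $N$ at the far end. Moreover $\Delta_{h_0}(1/N)=-N^{-6}\Delta N\geq0$. The maximum principle then gives
\begin{equation}
\frac1N\leq1+\Big(\frac1{N_*}-1\Big)(1-\zeta).
\end{equation}
Comparing the $1/\rho$ terms, we find
\begin{equation}
m-2M\geq2C\geq\frac{2MN_*}{1-N_*}.
\end{equation}
Equality in Eq.~\eqref{gamma} makes the outer members equal, and so forces equality in Bray's theorem. Equation~\eqref{Rc} then gives $U=\omega=0$, whence $R_h=0$ and $\Delta N=0$. Also, $h$ is conformal to $\mathbb{R}^3$ minus a point. A positive harmonic function there is a linear combination of $1$ and $1/\rho$, so $h$ is the two-ended Schwarzschild slice. The bounded harmonic function $N$ is then affine in $x$. Finally, $A$ is closed and can be absorbed in $t$. This is the metric \eqref{example}.

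The class under study does contain rotating wormholes. Start from Eq.~\eqref{example} with $p>1$, with spatial metric $h_S$ and redshift factor $N_S$. Choose any smooth $A$ that is $O(\rho^{-2})$ at both ends, and put $h=\psi_1^4h_S$ and $N=\psi_2/\psi_1$. Equation~\eqref{field} with $U=0$ becomes
\begin{equation}
\Delta_S\psi_1=\frac{3\psi_2^2}{32\psi_1^5}|F|_S^2,\qquad
\Delta_S\psi_2=-\frac{5\psi_2^3}{32\psi_1^6}|F|_S^2,
\end{equation}
where $|F|_S^2=F_{ij}F^{ij}$ is computed with $h_S$. This function is $O(\rho^{-6})$, so the Green operator of $h_S$ maps it to a bounded function that decays at both ends. After scaling $A$ by a small constant, the associated integral equations are a contraction in the supremum norm near $(\psi_1,\psi_2)=(1,N_S)$. The fixed point is a wormhole with the chosen frame dragging.

\subsection{The shadow}\label{sec:lower}

We now return to the metric \eqref{sph} and introduce two mass functions,
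\begin{equation}
\mu=\frac r2(1-x^2),\qquad \mathcal M=rNy=r^2\frac{dN}{dl}.
\end{equation}
They tend to $m$ and $M$ at our infinity, and Eq.~\eqref{xydot} gives
\begin{equation}\label{massdot}
\dot\mu=rxs,\qquad \dot{\mathcal M}=2rNs .
\end{equation}
Since $s\leq0$, we have $\mathcal M\geq M>0$ everywhere. So $N$ increases with $l$, and $N<1$. Furthermore $\dot x\geq1/2$ wherever $x=0$. Hence there is at most one throat, with $x>0$ outside it and $x<0$ beyond it.

Where $x>0$ we have $\mu\geq m$, and thus $x\leq x_m\equiv\sqrt{1-2m/r}$. It follows that
\begin{equation}
\frac{dN}{dr}=\frac{\mathcal M}{r^2x}\geq\frac{M}{r^2x_m}.
\end{equation}
Integration from $r$ to infinity gives $N\leq(\gamma-1+x_m)/\gamma$. The right hand side is the redshift factor \eqref{example} with $p=\gamma-1$, so $b\geq B(\gamma)M$ in this region. Beyond the throat, $r$ is larger and $N$ is smaller than at the throat, so $b$ is larger still. Using Eq.~\eqref{gamma} and the monotonicity of $B$, we conclude that
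\begin{equation}\label{lower}
\Rsh\geq B(\gamma)M>\frac{27}{4}M .
\end{equation}
The wormholes \eqref{example} saturate the first inequality, and approach the second as $p\to1^+$. The bound holds for $b$ at every sphere, so it applies to every photon ring if there are several.

\subsection{The periapsis advance}\label{sec:prec}

Put $v=x+2y$. Equation~\eqref{xydot} gives
\begin{equation}\label{vdot}
\dot v=\frac{1-v^2}{2}+3s\leq\frac{1-v^2}{2}.
\end{equation}
We claim that $|v|\leq1$. If $v<-1$ somewhere, this persists for all larger $l$, contradicting $v\to1$. If $v>1$ somewhere, this persists for all smaller $l$. Then $d(rN^2)/dl=N^2v>N_*^2$ there, and $rN^2$ would vanish at a finite $l$.

Introduce the variables
\begin{equation}
\psi=\frac1N,\qquad u=\frac1{rN^2},\qquad d\sigma=-\frac{dl}{r^2N^2},
\end{equation}
and let a prime denote $d/d\sigma$. From Eqs.~\eqref{massdot} and \eqref{vdot},
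\begin{equation}\label{primes}
\psi'=\mathcal M,\quad\psi''=-2sr^2N^3,\quad u'=v,\quad uu''=-\dot v .
\end{equation}
An equatorial timelike geodesic with specific energy $\mathcal E$ and angular momentum $L$ satisfies
\begin{equation}
\Big(\frac{d\sigma}{d\phi}\Big)^2=W(\sigma)\equiv\frac{\mathcal E^2\psi^6-\psi^4}{L^2}-u^2 .
\end{equation}
Differentiating twice with the help of Eq.~\eqref{primes}, we obtain
\begin{align}
W''&=\frac{6\psi^2(5\mathcal E^2\psi^2-2)\mathcal M^2}{L^2}+1-3v^2\nonumber\\
&\quad-2s\Big[\frac{(6\mathcal E^2\psi^2-4)r^2}{L^2}-3\Big].
\end{align}
Along the orbit $\mathcal E^2\psi^2\geq1+L^2/r^2$, so the square bracket is positive. With $s\leq0$, $\psi\geq1$, $\mathcal M\geq M$ and $|v|\leq1$, this yields
\begin{equation}
W''\geq-2K,\qquad K\equiv1-\frac{9M^2}{L^2}.
\end{equation}

Consider an orbit that oscillates between two turning points, and let $\Phi$ be the angle swept between them. The function $z=d\sigma/d\phi$ vanishes at $\phi=0$ and $\phi=\Phi$, and may be taken positive in between. It obeys
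\begin{equation}
\frac{d^2z}{d\phi^2}=\frac12W''z\geq-Kz .
\end{equation}
Multiplying by $\sin(\pi\phi/\Phi)$ and integrating twice by parts gives $K\geq\pi^2/\Phi^2$. Hence $L>3M$, and the advance per period, $\Delta\phi=2\Phi-2\pi$, satisfies
\begin{equation}\label{prec}
\Delta\phi\geq\frac{2\pi}{\sqrt{1-9M^2/L^2}}-2\pi>\frac{9\pi M^2}{L^2}.
\end{equation}
This is exact for every eccentricity. In general relativity the leading term is $6\pi M^2/L^2$.

The leading order statement also holds when the interior rotates or has no symmetry. Suppose only that the far field has the post-Newtonian form
\begin{equation}
N=1-\frac M\rho+\Big(\beta-\frac12\Big)\frac{M^2}{\rho^2}+O(\rho^{-3}),
\end{equation}
in addition to Eq.~\eqref{asym}. Equation~\eqref{field} then gives $8\pi U=(2\beta-1-\gamma)M^2/\rho^4+O(\rho^{-5})$, so $U\leq0$ implies $\beta\leq(1+\gamma)/2$. The ratio of the advance to its general relativistic value is $\fsp=(2+2\gamma-\beta)/3$ \cite{Will}. With Eq.~\eqref{gamma},
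\begin{equation}\label{fsp}
\fsp\geq\frac{1+\gamma}{2}>\frac32 .
\end{equation}
The family \eqref{example} has $\fsp=1+p/2$, so the constants in Eqs.~\eqref{prec} and \eqref{fsp} are optimal.

In the spherical case the conclusions do not depend on how much dark radiation lies outside the stellar orbits. In Eq.~\eqref{prec}, $M$ may be replaced by the value of $\mathcal M$ at the outer turning point, since only that lower bound on $\mathcal M$ was used. For the shadow, take a distant sphere $l_1$ with values $r_1$, $y_1<1$ and $\mathcal M_1$. As $\psi''\geq0$ and $u'\leq1$, for $l\leq l_1$ we have
\begin{equation}
\psi\geq\psi(l_1)+\mathcal M_1[u-u(l_1)]\geq1-y_1+\mathcal M_1u .
\end{equation}
Minimizing $b=\psi^3/u$ over $u$ gives $b\geq\frac{27}{4}(1-y_1)^2\mathcal M_1$ there, while $b>r_1$ outside. On the orbit of the star S2, the factor $(1-y_1)^2$ differs from one by less than $10^{-3}$.

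\section{Observables and implications for \sgra}\label{sec:obs}

With these bounds in place, we turn to the published measurements. The size of the shadow is quoted through
\begin{equation}
\delta=\frac{\Rsh}{3\sqrt3M}-1 .
\end{equation}
The Event Horizon Telescope finds $\delta=-0.08\pm0.09$ with the GRAVITY mass-to-distance ratio, and $\delta=-0.04^{+0.09}_{-0.10}$ with that of Keck \cite{EHT1,EHT6}. These ratios are $5.125\,\mu$as and $4.92\,\mu$as, respectively. The GRAVITY collaboration finds $\fsp=1.135\pm0.110$ from four stars, and $\fsp=0.918\pm0.128$ from S2 alone \cite{GRAVITY}. Treating the quoted errors as Gaussian, we reach the following conclusions.

\begin{itemize}

\item \emph{Wormholes with $U\leq0$ are disfavoured as a class.}
\begin{enumerate}
\item In the spherical case, Eq.~\eqref{lower} requires $\delta>3\sqrt3/4-1\simeq0.299$. This lies $4.2\sigma$ above the GRAVITY based value and $3.8\sigma$ above the Keck based one. Equivalently, the angular diameter must exceed $69\,\mu$as or $66\,\mu$as. Against the more conservative figure of $48.7\pm7\,\mu$as used in \cite{BCS}, the excess is $2.9\sigma$ or $2.5\sigma$.
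\item With or without rotation, Eq.~\eqref{fsp} requires $\fsp>3/2$. This lies $3.3\sigma$ above the four-star value and $4.5\sigma$ above that of S2 alone. It involves no assumption about the accretion flow.
\end{enumerate}

\item \emph{The data show no preference for the wormhole of \cite{BCS}.} Its smooth members, with $p>1$, belong to the class just discussed. For smaller $p$, completed by a shell or by the core \eqref{core}, Eq.~\eqref{B} gives $\delta=(2-\sqrt3)p+O(p^2)$, and $\delta$ increases with $p$. Both central values of $\delta$ are negative, so the best fit with $p\geq0$ is $p=0$. The $2\sigma$ upper limits on $\delta$ give $p\lesssim0.36$ (GRAVITY) and $p\lesssim0.49$ (Keck). The four-star precession gives $p=0.27\pm0.22$, which is consistent with zero.

\item \emph{Wormholes with positive dark radiation remain viable.} Those of Section~\ref{sec:sharp} have $\delta\to0$ and $\fsp\to1$ as $p\to0$. The sign condition in Section~\ref{sec:negative} therefore cannot be dropped.

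\item \emph{A test that is independent of the sign of $U$ also exists.} Equation~\eqref{upper} says that $\delta<2(\gamma-1)$. If the far field has $\gamma=1$, as it does for a tidal charge, then $\delta<0$. A measurement of $\delta>0$ together with $\gamma=1$ would exclude every static and spherical wormhole on a vacuum brane. Thus such wormholes cannot imitate the enlarged shadow of a negative tidal charge.

\end{itemize}

Equation~\eqref{gamma} also bears on the ultra-compact object of \cite{BCS}, since its derivation does not use a second end. The tidal charge metric has $\gamma=1$. It therefore admits no complete vacuum interior with $N_*>0$ and $U\leq0$ throughout, whatever its shape.

The inequalities are exact, but the significances above inherit the assumptions of the measurements. The value of $\delta$ relies on calibrating the bright ring against the shadow with black hole emission models \cite{EHT6}. The fit for $\fsp$ rescales the general relativistic acceleration, and we have read it as a measurement of the periapsis advance. Moreover, the expected stellar cusp produces a retrograde precession of up to about one arcminute per orbit, out of twelve \cite{GRAVITY}. Allowing for this would lower the four-star figure from $3.3\sigma$ to about $2.6\sigma$.

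\section{Concluding Remarks}\label{sec:conc}

Although the field equations on a vacuum brane do not determine the metric, they constrain the appearance of a wormhole sharply. In spherical symmetry the shadow radius never reaches $3\sqrt3(2\gamma-1)M$. If the dark radiation is nowhere positive, the ADM mass exceeds twice the Keplerian mass, and this remains true with rotation and without symmetry. Spherical wormholes of that kind have a shadow nearly thirty percent larger than the Schwarzschild one, or more, and a periapsis advance at least half as large again. \sgra{} shows neither effect. If it is a smooth wormhole on a vacuum brane with no ergoregion, the data thus indicate that it must contain positive dark radiation. The image provides no evidence for an extra dimension through the wormhole of \cite{BCS}.

Several questions remain. The shadow bounds have been proved only for static and spherical metrics, and the mass inequality does not cover ergoregions. We have not repeated the fit of the rotating black hole with tidal charge. Nor have we shown that the wormholes of Section~\ref{sec:sharp} extend to a regular bulk, a requirement that can only shrink the allowed class. A measurement of $\gamma$ at the galactic centre, from light bending or the Shapiro delay, would test Eqs.~\eqref{upper} and \eqref{gamma} directly.

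\begin{thebibliography}{99}

\bibitem{EHT1} Event Horizon Telescope Collaboration, Astrophys. J. Lett. {\bf 930}, L12 (2022).

\bibitem{EHT6} Event Horizon Telescope Collaboration, Astrophys. J. Lett. {\bf 930}, L17 (2022), arXiv:2311.09484.

\bibitem{GRAVITY} GRAVITY Collaboration, ``Improving constraints on the extended mass distribution in the Galactic Center with stellar orbits,'' arXiv:2409.12261.

\bibitem{SMS} T.~Shiromizu, K.~Maeda and M.~Sasaki, Phys. Rev. D {\bf 62}, 024012 (2000).

\bibitem{DMPR} N.~Dadhich, R.~Maartens, P.~Papadopoulos and V.~Rezania, Phys. Lett. B {\bf 487}, 1 (2000).

\bibitem{CFM} R.~Casadio, A.~Fabbri and L.~Mazzacurati, Phys. Rev. D {\bf 65}, 084040 (2002), arXiv:gr-qc/0111072.

\bibitem{DKMV} N.~Dadhich, S.~Kar, S.~Mukherji and M.~Visser, Phys. Rev. D {\bf 65}, 064004 (2002).

\bibitem{BK} K.~A.~Bronnikov and S.-W.~Kim, Phys. Rev. D {\bf 67}, 064027 (2003).

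\bibitem{BCS} I.~Banerjee, S.~Chakraborty and S.~SenGupta, ``Hunting extra dimensions in the shadow of Sgr A*,'' arXiv:2207.09003.

\bibitem{BCS87} I.~Banerjee, S.~Chakraborty and S.~SenGupta, Phys. Rev. D {\bf 101}, 041301 (2020).

\bibitem{KLS} S.~Kar, S.~Lahiri and S.~SenGupta, Phys. Lett. B {\bf 750}, 319 (2015).

\bibitem{Jusufi} K.~Jusufi, S.~Kumar, M.~Azreg-A\"inou, M.~Jamil, Q.~Wu and C.~Bambi, ``Constraining wormhole geometries using the orbit of S2 star and the Event Horizon Telescope,'' arXiv:2106.08070.

\bibitem{Vagnozzi} S.~Vagnozzi {\it et al.}, Class. Quant. Grav. {\bf 40}, 165007 (2023), arXiv:2205.07787.

\bibitem{Alencar} G.~Alencar, V.~H.~U.~Borralho, T.~M.~Crispim and M.~V.~de~S.~Silva, ``Damour--Solodukhin wormholes: matter sources, observational constraints, and accretion dynamics,'' arXiv:2611.24954.

\bibitem{LuLyu} H.~L\"u and H.-D.~Lyu, ``On the size of a black hole: the Schwarzschild is the biggest,'' arXiv:1911.02019.

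\bibitem{YangLu} R.-Q.~Yang and H.~L\"u, ``Universal bounds on the size of a black hole,'' arXiv:2001.00027.

\bibitem{Chakraborty} S.~Chakraborty, ``Bound on photon circular orbits in general relativity and beyond,'' arXiv:2111.04912.

\bibitem{MT} M.~S.~Morris and K.~S.~Thorne, Am. J. Phys. {\bf 56}, 395 (1988).

\bibitem{Bondi} H.~Bondi, Proc. Roy. Soc. Lond. A {\bf 282}, 303 (1964).

\bibitem{Andreasson} H.~Andr\'easson, J. Differential Equations {\bf 245}, 2243 (2008).

\bibitem{KS} P.~Karageorgis and J.~G.~Stalker, Class. Quant. Grav. {\bf 25}, 195021 (2008).

\bibitem{BM} G.~L.~Bunting and A.~K.~M.~Masood-ul-Alam, Gen. Rel. Grav. {\bf 19}, 147 (1987).

\bibitem{Bray} H.~L.~Bray, J. Differential Geom. {\bf 59}, 177 (2001), arXiv:math/9911173.

\bibitem{SY} R.~Schoen and S.-T.~Yau, Commun. Math. Phys. {\bf 65}, 45 (1979).

\bibitem{LUY} M.~Lesourd, R.~Unger and S.-T.~Yau, ``The positive mass theorem with arbitrary ends,'' arXiv:2103.02744.

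\bibitem{Will} C.~M.~Will, Living Rev. Rel. {\bf 17}, 4 (2014).

\end{thebibliography}

\end{document}
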